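\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Cbb}{\mathbb{C}}
\newcommand{\Gbb}{\mathbb{G}}
\newcommand{\Pbb}{\mathbb{P}}
\newcommand{\Qbb}{\mathbb{Q}}
\newcommand{\Rbb}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tB}{\widetilde B}
\newcommand{\imm}{\mathrm{imm}}
\DeclareMathOperator{\Edd}{EDdeg}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
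\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator*{\ext}{ext}
\newcommand{\qede}{\hfill$\lrcorner$}

\title[The algebraic degree of the real stability radius]
{The algebraic degree of the real stability radius in the Frobenius norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, for every $n$, the algebraic degree of the Frobenius distance from a
stable real $n\times n$ matrix to the real matrices with a pair of imaginary
eigenvalues. It is a quasi-polynomial of degree five in $n$. Consequently, no
two-parameter formula of the kind known for the spectral norm can compute the real
stability radius in the Frobenius norm. The proof rests on a Chern class formula for
the Euclidean distance degree of a variety swept out by linear spaces.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

A real $n\times n$ matrix $A$ is {\em stable\/} if its eigenvalues have negative real
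part. Its {\em real stability radius\/} in the Frobenius norm is
\[
r_F(A)=\min\{\,\|A-M\|_F \;:\; M\in\Rbb^{n\times n}\text{ is not stable}\,\}.
\]
The problem of computing this number goes back to Van Loan \cite{VL}. He reduced the
version with complex $M$ to the minimization of a singular value over one real
parameter, and observed that the real version leads to a difficult constrained
problem. For the {\em spectral\/} norm, the real version was solved by Qiu,
Bernhardsson, Rantzer, Davison, Young and Doyle \cite{Qiu}: the radius equals
\begin{equation}\label{eq:Qiu}
\inf_{\omega\in\Rbb}\ \sup_{0<\gamma\le 1}\ \sigma_{2n-1}
\begin{pmatrix} A & -\gamma\omega I\\ \gamma^{-1}\omega I & A\end{pmatrix},
\end{equation}
where $\sigma_{2n-1}$ is the second smallest singular value.

For the Frobenius norm there are upper and lower bounds, due to Bobylev, Bulatov and
Diamond \cite{BBD}. Guglielmi, G\"urb\"uzbalaban, Mitchell and Overton give an
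iterative method producing upper bounds, and point out the lack of a counterpart of
the theory built on \eqref{eq:Qiu} (\cite[\S1 and \S2.2]{GGMO}). Kalinina, Smol'kin and
Uteshev \cite{KSU} approach the distance by elimination, as a root of an equation in one
variable. We know of no determination of the degree of the minimal such equation for
general $n$.

In this paper we compute this degree, and use it to show that $r_F$ admits no formula
of the shape \eqref{eq:Qiu}. Stability may be lost in two ways. An eigenvalue may reach
$0$; the corresponding distance is the smallest singular value $\sigma_{\min}(A)$. Or
two conjugate eigenvalues may reach the imaginary axis, so that the matrix lands on the
{\em Hurwitz hypersurface\/}
\[
X_n=\Big\{M\in\Cbb^{n\times n} \;:\; \prod_{i<j}(\lambda_i(M)+\lambda_j(M))=0\Big\}.
\]
The second case is governed by the {\em Euclidean distance degree\/} $\Edd(X_n)$ in the
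sense of \cite{DHOST}. Our result may be stated as follows.

\begin{theorem*}
For all $n\ge 2$, the Euclidean distance degree of $X_n$ equals
\begin{equation}\label{eq:nu}
\nu(n)=16\binom{n+1}{5}+\frac{n(n-1)(2n-1)}{6}
+4\left\lfloor\frac{(n-1)^2}{4}\right\rfloor .
\end{equation}
If $A$ is stable, has algebraically independent entries, and satisfies
$r_F(A)<\sigma_{\min}(A)$, then $r_F(A)^2$ has degree exactly $\nu(n)$ over the field
$\Qbb(A)$ generated by these entries.
\end{theorem*}

The two assertions are Theorems~\ref{thm:main} and~\ref{thm:degree}. For $n=2,\dots,8$
the degrees are
\[
1,\quad 9,\quad 38,\quad 142,\quad 415,\quad 1023,\quad 2204 .
\]
The growth rate $\nu(n)\sim\frac{2}{15}n^5$ is what rules out a formula
like~\eqref{eq:Qiu}. Indeed, optimizing a singular value of a matrix of size $O(n)$ over
two parameters, on which the matrix depends rationally with bounded degree, can only
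produce numbers of degree $O(n^4)$ (Corollary~\ref{cor:noformula}). This does not
exclude formulas with more parameters or with larger matrices.

Formulas for Euclidean distance degrees in terms of polar degrees \cite[\S5]{DHOST}
require a transversality condition with respect to the isotropic quadric, which fails
here. Aluffi and Harris \cite{AH} removed this condition for smooth projective
varieties, by expressing the excess contribution through a Segre class. Maxim,
Rodriguez and Wang \cite{MRW} proved a formula for arbitrary projective varieties, as an
Euler characteristic weighted by the local Euler obstruction. The variety $X_n$ is highly
singular, and so is its intersection with the isotropic quadric, so that these
invariants are not readily evaluated.

We use instead the fact that the dual variety of $X_n$ is swept out by linear spaces.
Theorem~\ref{thm:master} computes the number of critical points for any such family
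with finitely many of them, in terms of the divisors along which the quadratic form
degenerates on the linear spaces. The idea is to solve the linear least squares problem
on each space, and to count the zeros of the differential of the resulting rational
function on the parameter variety. As in the work of Catanese, Ho\c{s}ten, Khetan and
Sturmfels on likelihood equations \cite{CHKS}, the count is a Chern number of a bundle of
logarithmic forms. The difficulty is that the least squares solution has points of
indeterminacy, over which the logarithmic differential acquires zeros that are not
critical points. We resolve the indeterminacy by explicit blow-ups, and modify the
bundle along the exceptional divisors so that these zeros disappear.

The setting is described in \S\ref{s:prelim}, and the general formula is proven in
\S\ref{s:If}. We determine its ingredients for $X_n$ in \S\ref{s:Gr} and evaluate it in
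\S\ref{s:res}. The consequences for the stability radius are drawn in \S\ref{s:radius}.
Two further applications, including Wilkinson's distance to a multiple eigenvalue, are
given in \S\ref{s:Ex}.

\section{Preliminaries on families of linear spaces}\label{s:prelim}

Let $V$ be a complex vector space of dimension $N$, with a nondegenerate symmetric
bilinear form $\langle\,,\rangle$. For $u\in V$ we set
\[
\varphi_u(x)=\tfrac12\langle x,x\rangle-\langle u,x\rangle ;
\]
up to a constant, this is half the squared distance from $u$. For an irreducible variety
$X\subseteq V$, $\Edd(X)$ is the number of critical points of $\varphi_u$ on the smooth
locus of $X$, for general $u$. If $X$ is a cone, its dual $X^\vee\subseteq V$ is the
closure of the union of the normal spaces at its smooth points, and by
\cite[Theorem~5.2]{DHOST}
\begin{equation}\label{eq:dual}
\Edd(X)=\Edd(X^\vee).
\end{equation}

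Let $B$ be a smooth irreducible projective variety of dimension $d$, and let
$E\subseteq B\times V$ be a subbundle of rank $r$. We denote by $\pi:E\to V$ the
projection, and by $E^\imm$ the open set where $\pi$ is an immersion. The {\em critical
scheme\/} of $u$ is the zero scheme of $d(\varphi_u\circ\pi)$ on $E$.

\begin{lemma}\label{lem:imm}
Assume that $\pi$ is birational onto its image $X$. For general $u$, the critical
scheme meets $E^\imm$ in exactly $\Edd(X)$ reduced points.
\end{lemma}

\begin{proof}
The intersection is the fiber over $u$ of
\begin{equation}\label{eq:C}
\cC=\{(e,u)\in E^\imm\times V \;:\; u-\pi(e)\perp d\pi(T_eE)\}.
\end{equation}
This is an affine bundle over $E^\imm$, hence smooth and irreducible, and it has
dimension $N$. So its general fiber over $V$ is finite and reduced, and avoids any given
proper closed subset of $E^\imm$. The same argument applies to the smooth locus of $X$.
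Both counts may therefore be performed on an open set on which $\pi$ is an isomorphism.
\end{proof}

The bilinear form restricts to a map $q:E\to E^*$. Consider a sequence
\begin{equation}\label{eq:type}
(\Delta_1,r_1),\dots,(\Delta_s,r_s),\qquad 0<r_1\le\dots\le r_s\le r,
\end{equation}
where the $\Delta_j$ are smooth divisors in $B$. Repetitions are allowed, and the
distinct $\Delta_j$ must have no common components and form a normal crossing divisor
$\Delta$. We denote by $t_j$ a local equation of $\Delta_j$, the same for equal
divisors. We say that $E$ has {\em type\/} \eqref{eq:type} if, analytically near every
point, it has an orthogonal frame $e_1,\dots,e_r$ with
\begin{equation}\label{eq:frame}
\langle e_i,e_i\rangle=w_i:=\prod_{j\,:\,r_j\ge i}t_j .
\end{equation}
It suffices to verify this up to units, since these may be absorbed in the frame.

\begin{remark}
This is the classical normal form for a family of complete quadrics. If $q$ is
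generically nondegenerate, it can always be achieved by blowing up $B$. Indeed, take a
log resolution of the ideals of minors of $q$ of all sizes. Locally one may then divide
$q$ by a generator of the ideal of its entries, split off a vector whose square is a
unit, and proceed by induction on the rank.
\qede\end{remark}

Let $F_j\subseteq E|_{\Delta_j}$ be the span of $e_1,\dots,e_{r_j}$. This is a globally
defined subbundle: the form $w_1\cdots w_{r_j}\bigwedge^{r_j}q^{-1}$ is regular, and its
restriction to $\Delta_j$ is the square of $e_1\wedge\dots\wedge e_{r_j}$.

A vector $u\in V$ defines a section $a=\langle u,-\rangle$ of $E^*$, with components
$a_i=\langle u,e_i\rangle$. We let $Z_j\subseteq\Delta_j$ be the zero scheme of
$a|_{F_j}$. The sections $a$ generate $F_j^*$. By Bertini's theorem, applied on each
intersection of $\Delta_j$ with other divisors in the sequence, the following holds for
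general $u$.
\begin{itemize}
\item[(T)] At every point $b\in Z_j$, the functions $a_1,\dots,a_{r_j}$ and the equations
of the distinct divisors $\Delta_k$ through $b$ are part of a system of local
coordinates.
\end{itemize}
In particular $Z_j$ is smooth or empty, and its class in $\Delta_j$ is $c_{r_j}(F_j^*)$.

\section{Intersection formula}\label{s:If}

Assume that $E$ has type \eqref{eq:type}. Set $m_j=\Delta_j+\dots+\Delta_s$ and
$m_{s+1}=0$. Call an index $j$ {\em final\/} if $\Delta_k\ne\Delta_j$ for all $k>j$.
Define
\[
\kappa_j=\frac{1}{1-m_j}\prod_{\substack{k\ge j\\ k\text{ final}}}\frac1{1-\Delta_k},
\qquad
\chi_j=\begin{cases}2-m_j & \text{if $j$ is final,}\\ 1&\text{otherwise.}\end{cases}
\]

\begin{theorem}\label{thm:master}
Assume that the critical scheme of a general $u\in V$ is finite. Then its length is
$T_0-T_1-\dots-T_s$, where
\begin{equation}\label{eq:master}
T_0=\int_B c(T^*B)\,\kappa_1,\qquad
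T_j=\int_{Z_j}\frac{c(T^*B)\,\kappa_j\,\chi_j}{(1-m_{j+1})\,c(F_j)}\quad(1\le j\le s).
\end{equation}
\end{theorem}

The proof requires two lemmas. Fix a general $u$. Over $B\smallsetminus\Delta$, the
function $\varphi_u$ has one critical point on each fiber of $E$, namely $x=q^{-1}a$.
This is a rational section of $E$, with components $x_i=a_i/w_i$. Let
$\mu_j=t_j\cdots t_s$ and $\mu_{s+1}=1$, and consider the fractional ideals
\[
\cI_j=(x_1,\dots,x_r,1/\mu_j),\qquad j=1,\dots,s+1,
\]
which do not depend on the frame. Note that $\cI_1=(1/\mu_1)$. Let $B_1=B$, and let
$B_{j+1}\to B_j$ be the blow-up of the pull-back of $\cI_{j+1}$. On $B_j$ the ideal
$\cI_j$ becomes invertible, equal to $\cO(h_j)$ for an effective divisor $h_j$. Let
$B_j^\circ\subseteq B_j$ be the open set where $1/\mu_j$ generates it; there $h_j=m_j$.
We omit pull-backs from the notation.

\begin{lemma}\label{lem:blowup}
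For $j\le s$, the map $B_{j+1}\to B_j$ is the blow-up along a smooth subvariety contained
in $B_j^\circ$. This subvariety maps isomorphically to $Z_j$, and its normal bundle is an
extension of $\cO(\Delta_j)$ by $F_j\otimes\cO(m_j)$. If $G_j$ is the exceptional
divisor, then $h_{j+1}=h_j-G_j$. Finally, $B_{s+1}^\circ$ is the subscheme $\{qx=a\}$
of~$E$.
\end{lemma}

\begin{proof}
Let $j\le s+1$, with the conventions $r_0=0$ and $r_{s+1}=r$, and put $\xi_i=\mu_jx_i$.
Where $1/\mu_j$ generates $\cI_j$, the element $1/\mu_k$ generates $\cI_k$ for all
$k\le j$. Hence $B_j^\circ$ is the chart $\Spec\cO_B[\xi_1,\dots,\xi_r]$ of the blow-up
of $\cI_1\cdots\cI_j$. For $i>r_j$, $\xi_i$ is a function on $B$ divisible by $t_j$. The
other $\xi_i$ satisfy
\begin{equation}\label{eq:chart}
a_i=(w_i/\mu_j)\,\xi_i,\qquad i\le r_j,
\end{equation}
where $w_i/\mu_j$ is the product of the $t_k$ with $k<j$ and $r_k\ge i$.

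We claim that these equations define $B_j^\circ$. Given $b\in B$, let $k<j$ be the
largest index with $b\in\Delta_k$, or $k=0$ if there is none. For $i>r_k$, the equation
\eqref{eq:chart} can be solved for $\xi_i$ near $b$. If $k>0$, the remaining equations
have solutions over $b$ only if $b\in Z_k$, and then by (T) they simply replace the
coordinates $a_1,\dots,a_{r_k}$ by $\xi_1,\dots,\xi_{r_k}$. So \eqref{eq:chart} defines a
smooth scheme with no component over $\Delta$, and the claim follows. For $j=s+1$ this is
the last assertion of the lemma.

For $j\le s$, the center of the blow-up is defined by the ideal $\cI_{j+1}\cI_j^{-1}$,
which gives $h_{j+1}=h_j-G_j$. Outside $B_j^\circ$ one of the $x_i$ generates $\cI_j$, so
this ideal is trivial. On $B_j^\circ$ it is $(\xi_1,\dots,\xi_{r_j},t_j)$. By
\eqref{eq:chart} its zeros lie over $Z_j$. Over a point of $Z_j$, (T) shows that
coordinates on $B_j^\circ$ are obtained from coordinates on $B$ by replacing
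$a_1,\dots,a_{r_j}$ with $\xi_1,\dots,\xi_{r_j}$. Thus the center is smooth and
isomorphic to $Z_j$. Within the smooth divisor $t_j=0$, it is the transversal zero locus
of the section $\sum_{i\le r_j}\xi_ie_i$ of $F_j\otimes\cO(m_j)$. This determines the
normal bundle.
\end{proof}

Thus $\tB=B_{s+1}$ is smooth. Let $p:\tB\to B$ be the projection and $h=h_{s+1}$; the
complement of $h$ is $\tB^\circ=\{qx=a\}$. The rational function
$f=\varphi_u(x)=\sum_i(\frac12w_ix_i^2-a_ix_i)$ on $B$ has differential
\begin{equation}\label{eq:df}
df=\sum_i\big(\tfrac12x_i^2\,dw_i-x_i\,da_i\big)
=\sum_i x_i\Big(\frac{a_i}2\,\frac{dw_i}{w_i}-da_i\Big).
\end{equation}
By the first expression, $df$ is a regular section of $p^*\Omega^1_B$ on $\tB^\circ$. Its
components are the derivatives of $\varphi_u\circ\pi$ in the directions of the base,
while $\tB^\circ$ is cut out in $E$ by the derivatives along the fibers. So the zero
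scheme of this section is the critical scheme. By the second expression, $df$ is a
regular section of $p^*\Omega^1_B(\log\Delta)\otimes\cO(h)$ on all of $\tB$.

\begin{lemma}\label{lem:infty}
For general $u$, the section $df$ of $p^*\Omega^1_B(\log\Delta)\otimes\cO(h)$ has no zeros
on the support of $h$.
\end{lemma}

The argument is a version with parameters of the standard proof that a function is
integral over its Jacobian ideal. That fact was applied to Euclidean distance degrees
in \cite[\S5]{AH}.

\begin{proof}
Let $u$ vary, so that $x$ and $f$ are rational on $B\times V$. Then
\begin{equation}\label{eq:envelope}
df=d_Bf-\langle x,du\rangle,
\end{equation}
where $d_Bf$ is given by \eqref{eq:df}. Let $W$ be the blow-up of $B\times V$ along
$\cI=(x_1,\dots,x_r,1)$. Then $d_Bf$ is a section of
$\Omega^1_B(\log\Delta)\otimes\cI\cO_W$. Let $\Sigma\subseteq W$ be the closed set of its
zeros at which $1$ does not generate $\cI\cO_W$. For general $u$, the map
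$\tB\to B\times\{u\}$ lifts to $W$, compatibly with the ideals and the sections. So it is
enough to show that $\Sigma$ does not dominate $V$.

Suppose that it does. On the normalized blow-up of $W$ along $\Sigma$, there is then a
prime divisor $\Gamma$ lying over $\Sigma$ and dominating $V$. The order of $\cI$ along
$\Gamma$ is $-k$ for some $k>0$, and the coefficients of $d_Bf$ in a basis of
$\Omega^1_B(\log\Delta)$ have order $>-k$. At a general point of $\Gamma$, choose analytic
coordinates including an equation $t$ of $\Gamma$ and orthonormal coordinates
$u_1,\dots,u_N$ of $V$. Logarithmic forms on $B$ pull back to forms with logarithmic
poles along $\Gamma$. Therefore the values of $d_Bf$ on $t\,\partial/\partial t$ and on
the $\partial/\partial u_i$ have order $>-k$.

By \eqref{eq:envelope}, $t\,\partial f/\partial t$ has order $>-k$. Since $k>0$, the
Laurent expansion in $t$ shows that $f$ has order $>-k$, and then so do the
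$\partial f/\partial u_i$. By \eqref{eq:envelope} again, all coordinates of $x$ in $V$
have order $>-k$. As $E$ is a subbundle, these coordinates generate the same fractional
ideal as $x_1,\dots,x_r$. Hence $\cI$ has order $>-k$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:master}]
The functions $t_j,a_1,\dots,a_{r_j}$ belong to the ideal of $G_j$, by \eqref{eq:chart}.
In particular, the residue along $\Delta_j$ may be restricted to $G_j$, and we can define
\[
\Omega'=\ker\Big(p^*\Omega^1_B(\log\Delta)\longrightarrow
\bigoplus_{j\text{ final}}\cO_{G_j}\Big).
\]
A local basis of $\Omega'$ is obtained from the standard basis of
$\Omega^1_B(\log\Delta)$ by multiplying each $dt_j/t_j$, $j$ final, by an equation of
$G_j$. So $\Omega'$ is locally free, and
\[
c(\Omega')=c(T^*B)\prod_{j\text{ final}}\frac{1-G_j}{1-\Delta_j}.
\]
If $j$ is final, then $t_j$ does not appear in $w_i$ for $i>r_j$. The residue of
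\eqref{eq:df} along $\Delta_j$ is therefore a combination of the $x_ia_i$ with
$i\le r_j$, and it follows that $df$ is a section of $\Omega'\otimes\cO(h)$. This section
has no zeros on $h$, by Lemma~\ref{lem:infty}. On $\tB^\circ$ we have
$G_j=m_j-m_{j+1}=\Delta_j$, hence $\Omega'=p^*\Omega^1_B$. So the zero scheme of the
section is the critical scheme, and its length is
\[
\int_{\tB}c_d(\Omega'\otimes\cO(h))=\int_{\tB}\frac{c(\Omega')}{1-h}
=\int_{\tB}\psi_{s+1},
\]
where $\psi_j$ is the class on $B_j$ defined by
\[
\psi_j=\frac{c(T^*B)}{1-h_j}\cdot
\frac{\prod_{k<j,\ k\text{ final}}(1-G_k)}{\prod_{k\text{ final}}(1-\Delta_k)} .
\]
We have $\int\psi_1=T_0$, and it remains to show that $\int\psi_{j+1}=\int\psi_j-T_j$.

Let $\beta:B_{j+1}\to B_j$ be the blow-up. Identify its center with $Z_j$, and let $N_j$
be the normal bundle. The Segre class of the center is
$\beta_*\big(G_j/(1+G_j)\big)=c(N_j)^{-1}\cap[Z_j]$ (\cite[Chapter~4]{Fulton}). Dividing
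the term of codimension $i$ by $(1-h_j)^i$, for each $i$, gives
\[
\beta_*\frac{G_j}{1-h_j+G_j}=\frac{[Z_j]}{c(N_j\otimes\cO(-h_j))}
=\frac{[Z_j]}{(1-m_{j+1})\,c(F_j)},
\]
by Lemma~\ref{lem:blowup}. On the other hand, since $h_{j+1}=h_j-G_j$,
\[
\psi_{j+1}=\psi_j\Big(1-\frac{(2-h_j)\,G_j}{1-h_j+G_j}\Big)\qquad\text{or}\qquad
\psi_{j+1}=\psi_j\Big(1-\frac{G_j}{1-h_j+G_j}\Big),
\]
according to whether $j$ is final or not. The center lies in $B_j^\circ$, where $h_j=m_j$
and $G_k=\Delta_k$ for $k<j$, so $\psi_j$ restricts to $c(T^*B)\kappa_j$ on it. The
projection formula now gives the required identity.
\end{proof}

\section{The Hurwitz hypersurface and the Grassmannian of planes}\label{s:Gr}

Now let $V=\Cbb^{n\times n}$, with $\langle M,Y\rangle=\tr(MY^T)$, and let $n\ge3$. We
write $v\cdot w$ for the standard bilinear form on $\Cbb^n$, and $v\otimes w$ for the
matrix $vw^T$. Thus $\langle v\otimes w,v'\otimes w'\rangle=(v\cdot v')(w\cdot w')$.

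Let $\Gbb$ be the Grassmannian of $2$-dimensional subspaces $U\subseteq\Cbb^n$; we also
denote by $U$ the tautological bundle. Set
\[
E_U=\{Y\in V \;:\; \im Y\subseteq U\text{ and }Y|_U\text{ is a scalar}\}.
\]
This space has dimension $2n-3$, and is spanned by $U\otimes U^\perp$ and any projection
onto $U$. Its orthogonal complement is
\begin{equation}\label{eq:perp}
E_U^\perp=\{M \;:\; M^TU\subseteq U\text{ and }\tr(M^T|_U)=0\}.
\end{equation}
The union of the spaces \eqref{eq:perp} is $X_n$, which is therefore an irreducible cone.
At a general point $M$ of $X_n$, with $\lambda_1+\lambda_2=0$, the differential of
$\lambda_1+\lambda_2$ is $\tr(P\,dM)$, where $P$ is the spectral projection for these two
eigenvalues. So $X_n^\vee$ is the closure of the set of multiples of idempotents of rank
$2$, that is, the union of the spaces $E_U$.

The form on $\Cbb^n$ restricts to a section $g$ of $S=\Sym^2U^*$. If $K$ is the radical
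of $g$ at $U$, the derivative $\Hom(U,\Cbb^n/U)\to\Sym^2K^*$ is surjective, because
$\Cbb^n/U\to K^*$ is. Hence the hypersurface $\det g=0$ is smooth where $g$ has rank $1$,
and the three entries of $g$ are part of a coordinate system where $g=0$.

Let $B$ be the blow-up of $\Gbb$ along $\{g=0\}$, with exceptional divisor $D_2$, and let
$D_1$ be the proper transform of $\{\det g=0\}$. Near any point of $B$ we may choose a
frame of $U$ in which $g_{22}$ generates the ideal of entries of $g$. Then $t_2=g_{22}$
and $t_1=g_{11}/g_{22}-(g_{12}/g_{22})^2$ are equations of $D_2$ and $D_1$, so these
divisors are smooth and transversal. Completing the square, we get an orthogonal frame
$v_1,v_2$ of $U$ with
\[
v_1\cdot v_1=\theta_1:=t_1t_2,\qquad v_2\cdot v_2=\theta_2:=t_2 .
\]
The form $g/t_2$ defines a surjection $\bar g:U\otimes U\to\cO(-D_2)$. On $D_1$ it has
rank $1$, and its radical $L$ is spanned by $v_1$. This identifies $D_1$ with the variety
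of flags $L\subset U\subseteq L^\perp$. We denote by $E$ the bundle on $B$ with fibers
$E_U$.

\begin{prop}\label{prop:type}
For $n\ge4$, the bundle $E$ has type
\[
(D_1,1),\quad(D_2,3),\quad(D_1,n-1),\quad(D_2,2n-3),
\]
with $F_1=L\otimes L$, $F_2=\ker\bar g$, $F_3=L\otimes U^\perp+U\otimes L$, and $F_4=E$.
For $n=3$, it has type $(D_1,1),(D_1,2)$, with $F_1=L\otimes L$.
\end{prop}

\begin{proof}
Let $n\ge 4$. Locally there are vectors $v_1^*,v_2^*\in\Cbb^n$ with
$v_i\cdot v_j^*=\delta_{ij}$ and $v_i^*\cdot v_j^*=0$. At the given point this follows
from Witt's theorem, since the prescribed $4\times4$ Gram matrix is invertible. The four
vectors are then independent, so the solution extends by the implicit function theorem.
Let $V_0$ be their orthogonal complement, which is nondegenerate of rank $n-4$.

The vectors $v_i'=v_i-\theta_iv_i^*$ are orthogonal to $U$ and to each other, and
$v_i'\cdot v_i'=-\theta_i$. Together with $V_0$ they span $U^\perp$. The matrix
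$J=v_1\otimes v_1^*+v_2\otimes v_2^*$ is a projection onto $U$. Thus $E$ is the orthogonal
sum of the following pieces:
\begin{itemize}
\item the vectors $v_1\otimes v_2'$ and $v_2\otimes v_1'$, each of square $-t_1t_2^2$;
\item $v_1\otimes V_0$ and $v_2\otimes V_0$, which carry the form of $V_0$ multiplied by
$t_1t_2$ and by $t_2$, respectively;
\item the span of $J$, $v_2\otimes v_2'$, $v_1\otimes v_1'$, with Gram matrix
\[
t_2\begin{pmatrix}0&1&t_1\\ 1&-t_2&0\\ t_1&0&-t_1^2t_2\end{pmatrix}.
\]
\end{itemize}
In the last piece, the first two vectors carry $t_2$ times a nondegenerate form. Their
orthogonal complement is spanned by
\[
e_1=v_1\otimes v_1'-t_1\,v_2\otimes v_2'-t_1t_2\,J,\qquad
\langle e_1,e_1\rangle=-2t_1^2t_2^2 .
\]
Up to units, we obtain an orthogonal frame with squares $t_1^2t_2^2$, $t_1t_2^2$,
$t_1t_2$, $t_2$, repeated $1$, $2$, $n-4$, $n-2$ times. This is the stated type. The
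bundles $F_j$ are found by setting $t_1=0$ or $t_2=0$ in the first $r_j$ vectors of the
frame.

If $n=3$, then $D_2$ is empty and we may take $t_2=1$. Choose an isotropic $v_1^*$ with
$v_1\cdot v_1^*=1$ and $v_2\cdot v_1^*=0$, define $v_1'$ as before, and let
$J=v_1\otimes v_1^*+v_2\otimes v_2$. Then $v_1\otimes v_1'-t_1J$, $v_2\otimes v_1'$, $J$
is an orthogonal frame with squares $-2t_1^2$, $-t_1$, $1$.
\end{proof}

\begin{lemma}\label{lem:generic}
For general $A\in V$, the critical scheme of $A$ on $E$ is contained in $E^\imm$, and
consists of $\Edd(X_n)$ reduced points.
\end{lemma}

\begin{proof}
Since $2n-3>\dim B=2n-4$, the section $a$ vanishes nowhere. The equation $qY=a$ then
excludes critical points with $Y=0$, and critical points over $D_2$, where $q=0$. Away
from $D_2$, points of $E$ are pairs $(U,Y)$. If $Y$ has rank $2$ then $U=\im Y$; so $\pi$
is an immersion at such points, and is birational onto $X_n^\vee$.

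The pairs with $Y$ of rank $1$ have $Y=v\otimes w$, with $v\in U$ and $w\in U^\perp$, and
form a variety of dimension $3n-5$. At such a pair, the kernel of $d\pi$ consists of the
$\phi\in\Hom(U,\Cbb^n/U)$ with $\phi(v)=0$ and $w\cdot\phi(U)=0$. It has dimension $n-3$,
so $d\pi$ has rank $(4n-7)-(n-3)=3n-4$. The matrices $A$ admitting a critical point of
this kind thus form a set of dimension at most $(3n-5)+n^2-(3n-4)<n^2$. The statement
follows from Lemma~\ref{lem:imm} and \eqref{eq:dual}.
\end{proof}

\section{The Hurwitz hypersurface and residues}\label{s:res}

We can now evaluate \eqref{eq:master}. Recall the number $\nu(n)$ defined
in~\eqref{eq:nu}.

\begin{theorem}\label{thm:main}
For all $n\ge2$, $\Edd(X_n)=\nu(n)$.
\end{theorem}

Assume for the moment that $n\ge4$. Let $z_1,z_2$ be the Chern roots of $U^*$, and set
\[
\ell=z_1+z_2,\qquad \eta=z_1-z_2,\qquad \tau=1-\ell,\qquad y_i=1-2z_i .
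\]
Let $\eps$ be the class of $D_2$; the class of $D_1$ is $\delta=2\ell-2\eps$. By
Proposition~\ref{prop:type},
\[
m_1=4\ell-2\eps,\qquad m_2=2\ell,\qquad m_3=2\ell-\eps,\qquad m_4=\eps,
\]
and the final indices are $3$ and $4$. The locus $Z_4$ is empty, so $T_4=0$.

The roots of $S$ are $\alpha=2z_1,\ell,2z_2$. The variety $B$ sits in the bundle of lines
of $S$ as the transversal zero locus of the section of $S/\cO(-1)$ induced by $g$, and
$\cO(-1)|_B=\cO(\eps)$. Therefore
\begin{equation}\label{eq:cB}
c(T^*B)=\frac{(1-z_1)^n(1-z_2)^n}{1-\eta^2}\cdot
\frac{(1-\eps)\prod_\alpha(1-\alpha+\eps)}{y_1y_2\tau},
\end{equation}
the first factor being $c(T^*\Gbb)$. We will use the function
\[
R(z)=\frac{1-z}{z}=\frac{1+y}{1-y},\qquad y=1-2z,
\]
and write $[y^5]$ for the coefficient of $y^5$ in an expansion at $y=0$.

\begin{lemma}\label{lem:T3}
$T_3=\frac12\,[y^5]\;R^n\,(1-y)^3(1+y)$.
\end{lemma}

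\begin{proof}
Let $v$ span $L$. The conditions for a flag $L\subset U$ to lie in $Z_3$ are
$A^Tv\in U$, $U\perp v$, and $U\perp Av$. A general $A^T$ has no isotropic eigenvector, so
the first condition says that $U$ is spanned by $v$ and $A^Tv$. The others then identify
$Z_3$ with the subscheme
\[
v\cdot v=v\cdot Av=v\cdot A^2v=0
\]
of $\Pbb^{n-1}$. By (T) it has dimension $n-4$, so its class is $8z^3$, where $z$ is the
hyperplane class.

On $D_1$, the form $\bar g$ gives an isomorphism $(U/L)^{\otimes2}\cong\cO(-\eps)$, whence
\begin{equation}\label{eq:L}
2c_1(L^*)=2\ell-\eps=m_3 .
\end{equation}
On $Z_3$ we have $U\cong L\oplus L$. So $z_1=z_2=z$, and \eqref{eq:L} gives $\eps=2z$ and
$\delta=0$. With $y=1-2z$, we find on $Z_3$
\[
c(T^*B)=\frac{(1-z)^{2n}}{y^2},\quad \kappa_3=\frac1{y^2},\quad \chi_3=1+y,\quad
1-m_4=y,\quad c(F_3)=(1-z)^n\,y .
\]
For the last equality, note that $F_3$ is an extension of $(U/L)\otimes L$ by
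$L\otimes U^\perp$, and that $U^\perp$ is the kernel of $\Cbb^n\to U^*$. Thus
\[
T_3=\Res_{z=0}\ R(z)^n\,\frac{(1-y)^3(1+y)}{y^6}\,dz .
\]
The only other pole of this form is at $y=0$, and $dz=-dy/2$. The residue theorem
concludes the proof.
\end{proof}

\begin{lemma}\label{lem:T012}
We have
\begin{equation}\label{eq:double}
T_0-T_1-T_2=\Res_{z_1=0}\,\Res_{z_2=0}\ R(z_1)^nR(z_2)^n\,(\Phi_1+\Phi_2)\,dz_2\,dz_1,
\end{equation}
where
\[
\Phi_1=-\frac{\ell z_1\,\Theta_1}{y_1y_2\tau(1+\eta)},\qquad
\Theta_1=\frac1{y_1}+\frac{2z_1}{y_1\tau^2}+\frac{2z_1\ell^2}{y_1^2\tau^2},\qquad
\Phi_2=\frac{2z_1z_2(\tau^2+4z_1z_2)}{y_1^2y_2^2\tau^3}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:L}, $c(F_1)=1-m_3$, and $Z_1$ has class $\delta m_3$ in $B$. Since
$F_2=\ker\bar g$, we have $c(F_2)=y_1y_2\tau^2/(1-\eps)$, and $Z_2$ has class
$\eps\,c_3(F_2^*)=c_4(U^*\otimes U^*)=4z_1z_2\ell^2$. By \eqref{eq:master} and
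\eqref{eq:cB},
\[
T_0-T_1-T_2=\int_B(1-z_1)^n(1-z_2)^n\,C(\eps)\,\Theta(\eps),
\]
where
\begin{align*}
C(\eps)&=\frac{\prod_\alpha(1-\alpha+\eps)}{(1-\eta^2)\,y_1y_2\tau\,(1-\delta)},\\
\Theta(\eps)&=\frac1{1-m_1}-\frac{\delta m_3}{(1-m_1)(1-m_2)(1-m_3)}
-\frac{4z_1z_2\ell^2\,(1-\eps)}{y_1y_2\tau^2\,(1-m_2)(1-m_3)} .
\end{align*}
The section $\bar g$ of $S(-\eps)$ vanishes nowhere, so $\prod_\alpha(\alpha-\eps)=0$.
Also, $\eps$ and $\eps^2$ push forward to zero in $\Gbb$, as the center of the blow-up has
codimension $3$. By Lagrange interpolation, a power series $\Psi(\eps)$ therefore pushes
forward to
\[
\frac{\ell z_1\,\Psi(2z_2)+\ell z_2\,\Psi(2z_1)-4z_1z_2\,\Psi(\ell)}{\eta^2}.
\]
The integral over $\Gbb$ of a symmetric series in $z_1,z_2$ is the coefficient of
$(z_1z_2)^{n-1}$ in its product with $-\eta^2/2$. The first two terms in the numerator
contribute equally, by symmetry. It remains to substitute the values
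\[
C(2z_2)=\frac1{y_1y_2\tau(1+\eta)},\quad \Theta(2z_2)=\Theta_1,\qquad
C(\ell)=\frac1{y_1y_2\tau},\quad \Theta(\ell)=\frac{\tau^2+4z_1z_2}{y_1y_2\tau^2}.
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $n=2$, $X_2$ is the hyperplane of traceless matrices, and $\nu(2)=1$. For $n\ge3$,
Lemma~\ref{lem:generic} shows that $\Edd(X_n)$ is given by Theorem~\ref{thm:master}. For
$n=3$ we have $B=\Pbb^2$, the divisor $D_1$ is a conic, $Z_1$ consists of $4$ points, and
$Z_2$ is empty. So
\[
\Edd(X_3)=\int_{\Pbb^2}\frac{(1-\ell)^3}{(1-4\ell)(1-2\ell)}-4=13-4=\nu(3).
\]

Let $n\ge4$, and fix a small $z_1\ne0$. The integrand in \eqref{eq:double} is
$O(z_2^{-2})$ at infinity. Its residue at $z_2=0$ is thus minus the sum of its residues
at $z_2=1\pm z_1$ and at $z_2=1/2$.

To deal with the first two poles, put $z_2=1-z_1\omega$. Then $\tau=z_1(\omega-1)$ and
$1+\eta=z_1(\omega+1)$. As $z_1\to0$, uniformly on the circle $|\omega|=2$,
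\[
R(z_1)^nR(z_2)^n=\omega^n+O(z_1),\qquad
\Phi_1+\Phi_2=\frac{4}{z_1^2\,(\omega-1)^3(\omega+1)}+O(z_1^{-1}).
\]
Since $dz_2=-z_1\,d\omega$, the contribution of these poles to \eqref{eq:double} is
\[
\frac{4}{2\pi i}\oint_{|\omega|=2}\frac{\omega^n\,d\omega}{(\omega-1)^3(\omega+1)}
=4\left\lfloor\frac{(n-1)^2}{4}\right\rfloor .
\]

For the third pole use the variables $y=y_1$ and $y_2$, so that $\tau=(y+y_2)/2$. At
$y_2=0$ we have $1+\eta=\ell$ and $\Theta_1=(2-y)^2/y^4$, while
$R(z_2)^n=1+2ny_2+\cdots$. Hence
\begin{align*}
\Res_{y_2=0}R(z_2)^n\,\Phi_1\,dy_2&=-\frac{1-y}{y^6}\,(2-y)^2,\\
\Res_{y_2=0}R(z_2)^n\,\Phi_2\,dy_2&=
\frac{1-y}{y^6}\Big(\big((2n-1)y-3\big)(2-y)^2+6y^2-4y\Big).
\end{align*}
Both functions are $O(y^{-2})$ at infinity and have no pole other than $y=0$. So the
residue at $z_1=0$ may in turn be moved to $y=0$. Each of the two moves introduces a
factor $1/2$, and the contribution of this pole to \eqref{eq:double} is
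\[
\tfrac14\,[y^5]\;R^n\,(1-y)\Big(\big((2n-1)y-4\big)(2-y)^2+6y^2-4y\Big).
\]
Subtracting $T_3$ (Lemma~\ref{lem:T3}), we find that
$\Edd(X_n)-4\lfloor(n-1)^2/4\rfloor$ equals
\[
\frac14\,[y^5]\Big(\frac{1+y}{1-y}\Big)^{n}
\Big(-18+(8n+28)y-(16n+2)y^2+(10n-11)y^3-(2n-3)y^4\Big).
\]
The coefficients of $y,\dots,y^5$ in $R^n$ are
\[
2n,\qquad 2n^2,\qquad \frac{4n^3+2n}{3},\qquad \frac{2n^4+4n^2}{3},\qquad
\frac{4n^5+20n^3+6n}{15}.
\]
The expression is therefore equal to
\[
\frac{4n^5-20n^4+30n^3+5n^2-19n}{30}=16\binom{n+1}5+\frac{n(n-1)(2n-1)}6,
\]
as required.
\end{proof}

\section{The stability radius and two-parameter formulas}\label{s:radius}

Fix a countable subfield $k\subseteq\Rbb$, which will contain the constants allowed in a
formula. We say that a stable matrix $A$ is {\em typical\/} if its entries are
algebraically independent over $k$ and $r_F(A)<\sigma_{\min}(A)$. The inequality defines
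an open set of stable matrices. This set is not empty: it contains the stable matrices
close to one with eigenvalues $i,-i,-1,\dots,-1$. Almost all of its points are typical.

\begin{theorem}\label{thm:degree}
If $A$ is typical, then $r_F(A)^2$ has degree $\nu(n)$ over $k(A)$.
\end{theorem}

\begin{proof}
Let $M$ be a non-stable real matrix nearest to $A$. It has an eigenvalue on the imaginary
axis, and it is invertible because $r_F(A)<\sigma_{\min}(A)$. So it has eigenvalues
$\pm i\omega\ne0$, and belongs to $E_U^\perp$ for a real plane $U$. Conversely, no matrix
in a space \eqref{eq:perp} is stable. Therefore
\[
r_F(A)^2=\min_{U\in\Gbb(\Rbb)}\langle Y_U,Y_U\rangle,
\]
where $Y_U$ is the orthogonal projection of $A$ to $E_U$. For $n=2$ this is
$(\tr A)^2/2$, so assume $n\ge3$.

Real planes lie outside $D_1\cup D_2$, and $\langle Y_U,Y_U\rangle=-2f(U)$ in the notation
of \S\ref{s:If}. A minimizer thus gives a critical point $(U,Y)$ on $E$. The matrices
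having a critical point outside $E^\imm$ form a constructible set defined over $\Qbb$,
which is not dense by Lemma~\ref{lem:generic}; so it does not contain $A$. Hence
$((U,Y),A)$ lies on the variety $\cC$ of \eqref{eq:C}. This variety is defined over
$\Qbb$, is geometrically irreducible of dimension $n^2$, and has degree $\nu(n)$ over $V$
by Lemma~\ref{lem:generic} and Theorem~\ref{thm:main}. Our point has transcendence degree
$n^2$ over $k$, so it is a generic point of $\cC$. In particular $Y$ has rank $2$, so that
$U=\im Y$, and $[k(A,Y):k(A)]=\nu(n)$.

Let $\rho=\langle Y,Y\rangle$. By \eqref{eq:envelope}, $d\rho=2\langle Y,dA\rangle$ on
$\cC$; that is, $2Y_{ij}=\partial\rho/\partial A_{ij}$. The derivations
$\partial/\partial A_{ij}$ preserve the algebraic extension $k(A,\rho)$ of $k(A)$. So
$k(A,\rho)=k(A,Y)$.
\end{proof}

\begin{corol}\label{cor:noformula}
Let $A$ be typical. In the following, all polynomials have coefficients in $k(A)$.
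\begin{enumerate}
\item If $r_F(A)^2$ is a coordinate of an isolated complex solution of a system of
polynomial equations of degree $\le D$ in $p$ unknowns, then $D^p\ge\nu(n)$.
\item Suppose that
\begin{equation}\label{eq:shape}
r_F(A)=\ext_{\omega\in I}\ \ext_{\gamma\in I'}\
\sigma_j\big(\Lambda(\omega,\gamma)/b(\omega,\gamma)\big).
\end{equation}
Here each $\ext$ stands for $\inf$ or $\sup$; $I$ and $I'$ are intervals whose finite
endpoints lie in $k(A)$; $\Lambda$ is an $m\times m$ matrix of polynomials of degree
$\le e$; and $b$ is a polynomial of degree $\le e$ with no zeros on $I\times I'$. Then
\[
8\,m^4(2e+1)^4\ge\nu(n).
\]
\end{enumerate}
In particular, equations of degree $O(n)$ require at least five unknowns for large $n$,
and no formula \eqref{eq:shape} with $m(2e+1)=o(n^{5/4})$ is valid for all $n$.
\end{corol}

For comparison, \eqref{eq:Qiu} has the shape \eqref{eq:shape} with $m=2n$ and $e=3$.

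\begin{proof}
(1) The conjugates over $k(A)$ of an isolated solution are isolated solutions. There are
at least $\nu(n)$ of them by Theorem~\ref{thm:degree}, and at most $D^p$ by B\'ezout's
inequality.

(2) The polynomial $P(\rho,\omega,\gamma)=\det(\rho\,b^2\,\mathrm{Id}-\Lambda^T\Lambda)$
has degree at most $D=m(2e+1)$. Its roots in $\rho$ are the squares of the singular
values of $\Lambda/b$, and are all real. By Descartes' rule, the condition
$\sigma_j^2<\rho$ is determined by the signs of $P$ and of its derivatives in $\rho$.
Quantify this condition over $\omega\in I$ and $\gamma\in I'$, with $\exists$ for $\inf$
and $\forall$ for $\sup$. The resulting set of values of $\rho$ is a half-line with
endpoint $r_F(A)^2$.

Now apply cylindrical algebraic decomposition (\cite[\S5.1 and \S11.1]{BPR}). The
elimination of one variable replaces a finite family of polynomials of degree $\le D$ by
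a family of coefficients and principal subresultant coefficients. These have degree
$\le 2D^2$, and coefficients in the same field. After two steps we have a family of
polynomials in $k(A)[\rho]$ of degree $\le8D^4$, and the truth of the quantified condition
is constant on every interval containing no root of a nonzero member of the family. So
$r_F(A)^2$ is one of these roots, and $\nu(n)\le8D^4$ by Theorem~\ref{thm:degree}.
\end{proof}

\begin{remark}
The proof of (2) applies to any description of the radius by two quantifiers and sign
conditions on polynomials of degree $O(n)$, however many polynomials are used. For
example, the conclusion for large $n$ is unaffected if one takes the minimum of
\eqref{eq:shape} and $\sigma_{\min}(A)$, or uses an eigenvalue of a symmetric matrix in
place of a singular value.
\qede\end{remark}

\section{Examples}\label{s:Ex}

\subsection{Stable polynomials}
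The analogue of $X_n$ for polynomials of degree $n$, with the Euclidean norm on all
$n+1$ coefficients, is treated in \cite[\S3]{DHOST}. It provides a check on
Theorem~\ref{thm:master}. A polynomial has a pair of opposite roots when its even and odd
parts, viewed as polynomials in the square $t$ of the variable, have a common root. So
the dual variety is swept out by a bundle of rank $2$ on $\Pbb^1$, with Gram matrix
\[
\operatorname{diag}\big(g_{\lfloor n/2\rfloor},\,g_{\lfloor (n-1)/2\rfloor}\big),\qquad
g_i=1+t^2+\dots+t^{2i}.
\]
For $n=2m+1$ the type is $(\Delta,2)$, with $\deg\Delta=2m$. For $n=2m$ the two entries
are coprime, and the type is $(\Delta,1)$, with $\deg\Delta=4m-2$. For $n\ge3$, $\pi$ is an
immersion off the zero section, which contains no critical point. Also $Z_1$ is empty, so
the degree is $T_0=2\deg\Delta-2$. This gives $4m-2$ and $8m-6$, that is, $2,10,6,18,10$
for $n=3,\dots,7$, in agreement with \cite{DHOST}.

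\subsection{Wilkinson's problem}
Let $W_n\subseteq\Cbb^{n\times n}$ be the hypersurface of matrices with a multiple
eigenvalue. For real matrices and real perturbations of rank one, Uteshev, Kalinina and
Goncharova obtain an equation of degree $n(n-1)$ for the squared distance to $W_n$
(\cite[Theorem~4.1]{UKG}). For complex matrices, $W_n$ must be viewed as a real variety in
$\Rbb^{2n^2}$. Its complexification is $W_n\times W_n$, in the space of pairs $(M',M'')$
with quadratic form $\tr(M'M'')$.

\begin{prop}
For $n\ge2$, and with respect to this form, $\Edd(W_n\times W_n)=n(n-1)^2$.
\end{prop}

\begin{proof}
For the trace pairing, the normal line at a general point of $W_n$ is spanned by the
nilpotent part of that matrix. So the dual variety consists of pairs of nilpotent matrices
of rank $\le1$. It is the birational image of the bundle $E$ on
$B=\Pbb^{n-1}\times\Pbb^{n-1}$ with fibers
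\[
E_{v,w}=\{(Y',Y'')=(v\otimes l,\ l'\otimes w) \;:\; l\cdot v=l'\cdot w=0\}.
\]
The form restricts to $(v\cdot w)(l\cdot l')$. Let $D$ be the divisor $v\cdot w=0$, of
class $\delta=z_1+z_2$, where $z_1,z_2$ are now the two hyperplane classes. The pairing
between $v^\perp$ and $w^\perp$ has determinant $v\cdot w$. Hence $E$ has type
$(D,2),(D,2n-2)$, with $F_1\cong\cO(-\delta)^{\oplus2}$. The locus $Z_1$ has class
$\delta^3$, and $Z_2$ is empty.

The map $\pi$ is an immersion where $Y'$ and $Y''$ are both nonzero. If exactly one of
them vanishes at a critical point, then one of the two data matrices lies in $W_n$, which
does not happen in general. The critical points with $Y'=Y''=0$ are the zeros of $a$,
that is, the $n^2$ pairs of eigenvectors. They are reduced, since $E$ has rank $\dim B$
and $a$ vanishes transversally. With $\tau=1-\delta$, Lemma~\ref{lem:imm} and
Theorem~\ref{thm:master} give
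\begin{align*}
\Edd(W_n\times W_n)+n^2
&=\int_B\frac{(1-z_1)^n(1-z_2)^n}{(1-2\delta)\,\tau}\Big(1-\frac{\delta^3}{\tau^3}\Big)\\
&=\int_B(1-z_1)^n(1-z_2)^n\,(\tau^{-2}-\tau^{-3}+\tau^{-4}).
\end{align*}
Write the integral of the term with $\tau^{-i}$ as a double residue, and move the residue
in $z_2$ to the pole $\tau=0$. It becomes the coefficient of $z_1^{-1}\tau^{i-1}$ in
$(1+\tau/z_1)^n(1-\tau/(1-z_1))^{-n}$, which equals $n^{i-1}$ for $i=2,3,4$. The degree is
therefore $(n-n^2+n^3)-n^2=n(n-1)^2$.
\end{proof}

\begin{thebibliography}{DHOST16}

\bibitem[AH18]{AH}
P.~Aluffi and C.~Harris.
The Euclidean distance degree of smooth complex projective varieties.
{\em Algebra Number Theory} 12 (2018), 2005--2032.

\bibitem[BBD99]{BBD}
N.~A. Bobylev, A.~V. Bulatov, and Ph.~Diamond.
An easily computable estimate for the real unstructured $F$-stability radius.
{\em Internat. J. Control} 72 (1999), 493--500.

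\bibitem[BPR06]{BPR}
S.~Basu, R.~Pollack, and M.-F. Roy.
{\em Algorithms in real algebraic geometry}, 2nd ed. Springer, 2006.

\bibitem[CHKS06]{CHKS}
F.~Catanese, S.~Ho\c{s}ten, A.~Khetan, and B.~Sturmfels.
The maximum likelihood degree.
{\em Amer. J. Math.} 128 (2006), 671--697.

\bibitem[DHOST16]{DHOST}
J.~Draisma, E.~Horobe\c{t}, G.~Ottaviani, B.~Sturmfels, and R.~R. Thomas.
The Euclidean distance degree of an algebraic variety.
{\em Found. Comput. Math.} 16 (2016), 99--149.

\bibitem[Ful84]{Fulton}
W.~Fulton.
{\em Intersection theory}. Springer, 1984.

\bibitem[GGMO17]{GGMO}
N.~Guglielmi, M.~G\"urb\"uzbalaban, T.~Mitchell, and M.~L. Overton.
Approximating the real structured stability radius with Frobenius-norm bounded
perturbations.
{\em SIAM J. Matrix Anal. Appl.} 38 (2017), 1323--1353.

\bibitem[KSU20]{KSU}
E.~A. Kalinina, Yu.~A. Smol'kin, and A.~Yu. Uteshev.
Routh--Hurwitz stability of a polynomial matrix family. Real perturbations.
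In {\em Computer Algebra in Scientific Computing (CASC 2020)}, Lecture Notes in
Comput. Sci. 12291. Springer, 2020.

\bibitem[MRW19]{MRW}
L.~G. Maxim, J.~I. Rodriguez, and B.~Wang.
Euclidean distance degree of projective varieties.
arXiv:1901.05550, 2019.

\bibitem[QBR$^+$95]{Qiu}
L.~Qiu, B.~Bernhardsson, A.~Rantzer, E.~J. Davison, P.~M. Young, and J.~C. Doyle.
A formula for computation of the real stability radius.
{\em Automatica} 31 (1995), 879--890.

\bibitem[UKG23]{UKG}
A.~Yu. Uteshev, E.~A. Kalinina, and M.~V. Goncharova.
Distance evaluation to the set of defective matrices.
arXiv:2303.07235, 2023.

\bibitem[VL85]{VL}
C.~Van Loan.
How near is a stable matrix to an unstable matrix?
{\em Contemp. Math.} 47 (1985), 465--478.

\end{thebibliography}

\end{document}
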